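\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title[Symplectic classification of ruled threefolds]{Pseudoholomorphic sections and the symplectic classification of ruled threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to symplectomorphism, the K\"ahler forms on holomorphic $\PP^1$-bundles over rational surfaces with $K^2\geq 3$. Every isomorphism of integral cohomology rings that preserves the K\"ahler class is induced by a symplectomorphism. The bundles need not be split or stable, and the class is arbitrary. On any smooth projective surface and in any rank, we also show that globally generated bundles with equal Chern classes have symplectomorphic projectivisations, for the sum of the tautological class and any ample class of the surface.
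\end{abstract}

\maketitle

\section{Introduction}

A basic problem of symplectic topology is to decide when cohomologous symplectic forms are symplectomorphic. For sphere bundles over Riemann surfaces they always are, by a theorem of Lalonde and McDuff \cite{LM96}. In higher dimensions uniqueness fails in general: McDuff \cite{McD87} found cohomologous forms that are not isotopic in dimension six, and not symplectomorphic in dimension eight.

One can still hope to classify K\"ahler forms on natural families of varieties. In the smooth category, Masuda and Suh \cite{MS08} asked whether a toric manifold is determined by its cohomology ring. This holds for Bott manifolds \cite{CHJ} and fails in general \cite{FGIL}; projective bundles over toric surfaces were studied by Choi and Park \cite{CP}. Pabiniak and Tolman \cite{PT} posed the symplectic version, the problem of \emph{symplectic cohomological rigidity}: are the members of a given family distinguished by the integral cohomology ring together with the symplectic class?

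The answer is positive for toric manifolds with the cohomology of a product of projective spaces (McDuff \cite{McD11}), and for rational forms on Bott manifolds with the rational cohomology of $(\PP^1)^n$ (Pabiniak--Tolman \cite{PT}). For split projective bundles over $\PP^s$, Fanoe \cite{Fan} proved it when $s=1$ or when the base is large compared with the fibre.

We solve this problem for ruled threefolds over rational surfaces with $K^2\geq3$, without assuming any torus action. These surfaces are $\PP^2$ and the Hirzebruch surfaces blown up at most five times.

\begin{theorem}\label{main}
Let $X$ and $X'$ be holomorphic $\PP^1$-bundles over smooth rational surfaces with $K^2\geq 3$, and let $\omega$ and $\omega'$ be K\"ahler forms on them. Every graded ring isomorphism $H^*(X;\ZZ)\to H^*(X';\ZZ)$ that takes $[\omega]$ to $[\omega']$ is induced by a symplectomorphism.
\end{theorem}

The difficulty is already visible on $\PP^2$. Moser's theorem identifies the members of a connected family on which the class stays K\"ahler. However, rank two bundles with fixed Chern classes form infinitely many irreducible components (see Str{\o}mme \cite{Str83}), and the K\"ahler cone depends on the bundle. We pass between components by using $\db$-operators that are not integrable. The same method gives a result on arbitrary surfaces.

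\begin{theorem}\label{gg}
Let $E$ and $E'$ be globally generated bundles with the same rank $r\geq2$ and the same integral Chern classes on a smooth projective surface $S$. Let $R\in\NS(S)_\RR$ be ample. Then K\"ahler forms on $\PP(E)$ and $\PP(E')$ in the class $c_1(\cO(1))+R$ are symplectomorphic.
\end{theorem}

The proof of Theorem \ref{main} has three main steps. First, we study operators that admit one holomorphic section with isolated zeros. Under two ampleness conditions, the resulting symplectic manifold depends only on the first Chern class $B$ of the bundle carrying the section (Proposition \ref{unique}). Multiplying the section by the equation of a curve $C$ and smoothing changes $B$ to $B+2C$, while changing the almost complex structure arbitrarily little (Lemma \ref{mutation}). We call this a mutation.

Second, in Section \ref{sec special}, we use mutations to identify all sufficiently unstable bundles on a del Pezzo surface. The remaining bundles form one irreducible family, by theorems of Hirschowitz--Laszlo and Walter. Third, we connect these two kinds of bundles by a descent argument (Theorem \ref{fixed}). In Section \ref{sec vary} we let the surface vary, and in Section \ref{sec app} we prove Theorem \ref{gg}.

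\section{Preliminaries}

\subsection{The setup}
Let $S$ be a smooth complex projective surface and $V$ a smooth complex vector bundle on $S$. We write $\pi\colon\PP(V)\to S$ for the bundle of lines in $V^*$, and put $\xi=c_1(\cO(1))$. We omit $\pi^*$ from the notation for cohomology classes. Until Section \ref{sec app} all vector bundles other than line bundles have rank two. Put
$$y=\xi-\tfrac12c_1(V),\qquad \Delta=c_1(V)^2-4c_2(V).$$
Then $y^2$ is $\Delta/4$ times the class of a fibre. Neither $y$ nor $\Delta$ changes when $V$ is twisted by a line bundle.

We fix $\Delta$, the residue $w$ of $c_1(V)$ modulo $2$, and a class
$$N=y+M,\qquad M\in\NS(S)_\RR.$$
For all $V$ with these invariants, we identify the rings $H^*(\PP(V);\RR)$ by matching $H^*(S;\RR)$ and $y$. If $S$ is rational, this identifies the integral cohomology rings as well.

\subsection{Positive operators}
An \emph{operator} $A$ on $V$ is a map $\db_A\colon\Omega^0(V)\to\Omega^{0,1}(V)$ satisfying the Leibniz rule. We do not require $\db_A^2=0$. It induces an almost complex structure on $V^*$, and hence an almost complex structure $J_A$ on $\PP(V)$ and an operator on $\cO(1)$. The projection $\pi$ is holomorphic and its fibres have the standard complex structure. A section $s$ of $V$ with $\db_As=0$ defines a section $\sigma$ of $\cO(1)$ with $\db\sigma=0$. Twisting by a holomorphic line bundle does not change $J_A$.

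\begin{definition}
An operator $A$ is \emph{positive} if $N$ contains a closed form $\omega$ that tames $J_A$, that is, $\omega(v,J_Av)>0$ for all $v\neq0$. Two positive operators are \emph{equivalent} if their taming forms in the class $N$ are related by a symplectomorphism inducing the above identification of cohomology rings.
\end{definition}

The taming forms in the class $N$ form a convex set, so by Moser's theorem their choice is irrelevant. Taming is an open condition. Hence every operator that is sufficiently $C^0$-close to a positive operator $A$ is positive and equivalent to $A$. In particular, the members of a continuous path of positive operators are equivalent.

\begin{lemma}\label{ample}
On a projective manifold, a real divisor class contains a taming form if and only if it is ample. In an algebraic family, the ampleness of a real combination of line bundles is a Zariski open condition.
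\end{lemma}

\begin{proof}
Ample classes are K\"ahler. Divisor classes containing a taming form are nef and form an open set, so they are ample by Kleiman's criterion. For the last claim, write an ample class as a positive combination of ample rational classes.
\end{proof}

Thus a holomorphic bundle $E$ is positive exactly when $N$ is ample on $\PP(E)$.

\subsection{Inflation}
The next lemma is a variant of the inflation of Lalonde and McDuff \cite{LM96}; for the tamed version in dimension four see \cite{McD00}. We prove the form that we need.

\begin{lemma}\label{inflation}
Let $(X,J)$ be a closed almost complex manifold. Let $\Sigma$ be the transverse zero set of a section $\sigma$ of a line bundle with operator, where $\db\sigma=0$. Let $a\in H^2(X;\RR)$ and $c>0$. If $a-c[\Sigma]$ contains a form taming $J$, and $a|_\Sigma$ contains a form taming $J|_\Sigma$, then $a$ contains a form taming $J$.
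\end{lemma}

\begin{proof}
Choose a Hermitian metric, and let $\nabla$ be the unitary connection with $\nabla^{0,1}=\db$. On $X\setminus\Sigma$ put $\rho=\log|\sigma|^2$ and $\theta=-\frac1{4\pi}d\rho\circ J$. The form $\nabla\sigma/\sigma$ has type $(1,0)$ and real part $\frac12d\rho$, so its imaginary part is $2\pi\theta$. Therefore $d\theta=-\gamma$, where $\gamma$ is the Chern form of $\nabla$. Moreover,
$$(d\rho\wedge\theta)(v,Jv)=\tfrac1{4\pi}q(v)^2,\qquad q(v):=\big(d\rho(v)^2+d\rho(Jv)^2\big)^{1/2}.$$

Let $\omega_0$ be a taming form in the class $a-c[\Sigma]$. Choose a closed form in the class $a$ whose restriction to $\Sigma$ is taming. The form $d(|\sigma|^2\theta)$ is smooth and exact on $X$, and at points of $\Sigma$ it is semipositive with kernel $T\Sigma$. Adding a large multiple of it, we obtain a form $\omega_1$ in the class $a$ that tames $J$ on a closed neighbourhood $\{\rho\leq\rho_0\}$ of $\Sigma$.

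Write $\omega_1-\omega_0=c\gamma+d\beta$. Let $\chi(\rho)$ be equal to $1$ near $-\infty$ and to $0$ for $\rho\geq\rho_0$, with $-\epsilon\leq\chi'\leq0$. The form
$$\omega=\omega_1+d\big((\chi-1)(\beta-c\theta)\big)=(1-\chi)\omega_0+\chi\omega_1+|\chi'|\,d\rho\wedge(c\theta-\beta)$$
is smooth and lies in the class $a$. For a unit vector $v$, the sum of the first two terms on $(v,Jv)$ has a positive lower bound independent of $\chi$. The last term is at least
$$|\chi'|\big(\tfrac c{4\pi}q(v)^2-C_1q(v)\big)\geq-C_2\epsilon,$$
with constants independent of $\chi$. So $\omega$ tames $J$ for small $\epsilon$.
\end{proof}

\section{Constructing equivalences}

\subsection{Serre operators}
The following is a non-integrable version of the Serre construction. For a divisor class $B\equiv w\pmod 2$ put
$$n(B)=\tfrac14(B^2-\Delta)\in\ZZ.$$

\begin{definition}
Let $Z\subset S$ consist of $n(B)\geq0$ distinct points. A \emph{Serre operator of type $(B,Z)$} is an operator $A$ on a bundle $V$ with $c_1(V)=B$, together with a section $s$, such that $\db_As=0$, the zero set of $s$ is $Z$ and is transverse, and $A$ is integrable near $Z$.
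\end{definition}

The zero set $\Sigma\subset\PP(V)$ of the corresponding section of $\cO(1)$ is biholomorphic to $\Bl_ZS$. If $E_Z$ denotes the exceptional divisor, then
\begin{equation}\label{eq N}
N=[\Sigma]+\big(M-\tfrac12B\big),\qquad N|_\Sigma=M+\tfrac12B-E_Z.
\end{equation}

We will repeatedly correct an operator $A$ so that a given section $s'$ becomes holomorphic. If $\db_As'=0$ near the zeros of $s'$, we choose a Hermitian metric and put
\begin{equation}\label{eq correct}
\db_{A'}v=\db_Av-\frac{\langle v,s'\rangle}{|s'|^2}\,\db_As'.
\end{equation}
Then $\db_{A'}s'=0$ and $|A'-A|=|\db_As'|/|s'|$.

\begin{lemma}\label{perturb}
\begin{enumerate}
\item Serre operators of every type $(B,Z)$ exist.
\item Suppose that $\db_As=0$, that $s$ has finitely many zeros, and that $A$ is integrable near them. Then $A$ is a $C^0$-limit of Serre operators on the same bundle whose zero sets avoid a given curve.
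\item If $A$ has type $(B,Z)$ and $Z'$ is close to $Z$, then there is an operator of type $(B,Z')$ close to $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $S\setminus Z$ take $\cO\oplus\cO(B)$ with the section $(1,0)$. On a ball around each point of $Z$, with coordinates $x=(x_1,x_2)$, take the trivial bundle with the section $x$. Glue by the matrix with columns $x$ and $(-\bar x_2,\bar x_1)/|x|^2$. The condition $\db_As=0$ is affine in $A$, so we can patch the local operators by a partition of unity.

(2), (3) In a holomorphic frame near each zero, replace $s$ by $s-\chi c$. Here $c$ is a small regular value of $s$, and $\chi$ is a cut-off function equal to $1$ near the zero. Then apply \eqref{eq correct}. For (2) take $c$ general, and for (3) take the value of $s$ at the desired point.
\end{proof}

\begin{definition}
The class $B$ is \emph{good} if $n(B)\geq0$, the class $M-\frac12B$ is ample, and $M+\frac12B-E_Z$ is ample on $\Bl_ZS$ for some set $Z$ of $n(B)$ points. Such a set $Z$ is also called \emph{good}.
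\end{definition}

By Lemma \ref{ample}, the good sets form a nonempty Zariski open, hence connected, subset of the configuration space. By \eqref{eq N}, the class $M+\frac12B-E_Z$ is ample whenever there is a positive operator of type $(B,Z)$. On surfaces, the push-forward of an ample class by a blow-down is ample. So this ampleness persists when $Z$ is replaced by any subset, including the empty one.

\begin{proposition}\label{unique}
Let $B$ be good. All Serre operators of type $(B,Z)$ with $Z$ good are positive, and they are all equivalent.
\end{proposition}

We denote their equivalence class by $[B]$.

\begin{proof}
Let $\eta$ be a closed form in the class $\xi=[\Sigma]$ that is positive on the fibres, and let $\kappa$ be a K\"ahler form in the class $M-\frac12B$. As in Thurston's construction \cite{Thu76}, the form $\epsilon\eta+\pi^*\kappa$ tames $J_A$ for small $\epsilon>0$. Its class is $N-(1-\epsilon)[\Sigma]$. By \eqref{eq N} and Lemma \ref{inflation}, the operator $A$ is positive.

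Let $(V,A,s)$ and $(V',A',s')$ have the same type $(B,Z)$. Near $Z$ there is a holomorphic isomorphism $g\colon V\to V'$ with $gs=s'$, since the components of either section generate the maximal ideal. After shrinking the neighbourhood, $\det g$ extends to a smooth isomorphism $\lambda\colon\det V\to\det V'$ on $S$. Over $S\setminus Z$, the isomorphisms with determinant $\lambda$ that take $s$ to $s'$ form a bundle of affine spaces. Hence $g$ extends to $S$, with $gs=s'$. The segment from $A$ to $g^*A'$ consists of Serre operators of type $(B,Z)$, so $A$ and $A'$ are equivalent.

The equivalence class therefore depends only on $Z$. It is locally constant in $Z$ by Lemma \ref{perturb}(3), and so it is constant.
\end{proof}

\subsection{Mutations}
The restriction of any operator to a curve is integrable, so it defines a holomorphic bundle on that curve.

\begin{lemma}\label{mutation}
Let $(V,A,s)$ have type $(B,Z)$, and let $C\subset S\setminus Z$ be a smooth projective curve, possibly disconnected. Suppose that $V(C)|_C$ has a holomorphic section $t$ such that $s\wedge t$ has only simple zeros. Then the operator induced by $A$ on $V(C)$ is a $C^0$-limit of Serre operators with first Chern class $B+2C$.
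\end{lemma}

\begin{proof}
Let $f$ be the section of $\cO(C)$ defining $C$. Any holomorphic section over $C$ has a smooth extension whose $\db_A$-derivative vanishes at the points of $C$ in all directions. Indeed, locally we can correct an arbitrary extension by a multiple of $\bar f$, and these extensions can be patched by a partition of unity.

Let $p\in C$ be a zero of $s\wedge t$. Complete $s$ to a frame $(s,e)$ near $p$ such that $\db_Ae$ vanishes at the points of $C$. Cutting off $\db_Ae$ in a small ball changes $A$ arbitrarily little, preserves $\db_As=0$, and does not change $A$ along $C$. We may thus assume that this frame is holomorphic near each such $p$.

Extend $t$ to a section $\tilde t$ of $V(C)$ that vanishes near $Z$, is holomorphic near the points $p$, and satisfies $|\db_A\tilde t|\leq C_1|f|$. Put
$$s_\delta=fs+\delta\tilde t,\qquad\delta>0.$$
In a smooth splitting near $C$ whose first summand is spanned by $s$, we have $\tilde t=(g,h)$ and $s_\delta=(f+\delta g,\delta h)$. Near $p$, the functions $f$ and $h$ are holomorphic coordinates. So for small $\delta$ the section $s_\delta$ is holomorphic there and has one transverse zero. Near $Z$ it equals $fs$.

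Remove small fixed neighbourhoods of $Z$ and of the points $p$. On the rest of a thin neighbourhood of $C$, the function $|h|$ is bounded below, and so
$$|f|+\delta\leq|f+\delta g|+\delta(1+|g|)\leq C_2|s_\delta|.$$
The same bound holds away from $C$, where $|fs|$ is bounded below. Thus $s_\delta$ has no other zeros, and $|\db_As_\delta|\leq C_1C_2\delta|s_\delta|$. Now apply \eqref{eq correct} and let $\delta\to0$.
\end{proof}

\begin{corollary}\label{move}
Let $B$ be good, and let $C$ be a smooth curve such that $(B+C)\cdot C_j\geq0$ for every component $C_j$ of $C$. If $M-\frac12(B+2C)$ is ample, then $B+2C$ is good and $[B]=[B+2C]$.
\end{corollary}

\begin{proof}
Choose a good set $Z$ disjoint from $C$, and a Serre operator of type $(B,Z)$. Near $C$, split $V$ smoothly as $\cO s\oplus Q$. The line bundle $Q(C)$ has degree $(B+C)\cdot C_j\geq0$ on $C_j$. So $Q(C)|_C$ has some holomorphic structure that admits a section with only simple zeros.

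Since integrability is not required, this structure is induced by an operator on $Q$ near $C$. We patch its direct sum with the trivial operator on $\cO s$ into the given operator. The result has type $(B,Z)$, so it lies in $[B]$, and it satisfies the hypothesis of Lemma \ref{mutation}. A sufficiently close Serre operator with first Chern class $B+2C$ is positive and equivalent to it. Hence $B+2C$ and the new zero set are good.
\end{proof}

\begin{example}
Let $S=\PP^2$ with hyperplane class $H$, and let $w=0$ and $\Delta=0$. For $d\geq1$, consider a positive bundle given by an extension
$$0\to\cO(d)\to E\to I_Z(-d)\to0,$$
where $Z$ consists of $d^2$ distinct points. It lies in $[-2dH]$. Mutation along a curve of degree $2d$ gives $[-2dH]=[2dH]$, and mutation along a curve of degree $d$ gives $[0]=[2dH]$. So $\PP(E)$ is symplectomorphic to $\PP^2\times\PP^1$ with a product form.
\end{example}

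\section{Special bundles on del Pezzo surfaces}\label{sec special}

In this section and the next, $S$ is a del Pezzo surface with $K^2\geq3$, and $\deg D=-K\cdot D$. We use the following standard facts (see \cite[Chapter 8]{Dol12}).
\begin{itemize}
\item The cone of curves is generated by finitely many curves. So a real class is ample if it is positive on every curve.
\item Nef divisors are base point free. The general member of a nonzero nef class is smooth, and it is either connected or a union of fibres of a conic bundle.
\item Every negative curve is a $(-1)$-curve. So the Zariski decomposition of a pseudoeffective divisor is $D=P+\sum a_ie_i$, where $P$ is nef and integral, the $e_i$ are disjoint $(-1)$-curves orthogonal to $P$, and $a_i=-D\cdot e_i>0$.
\end{itemize}

\begin{definition}
Let $E$ be a holomorphic bundle. The \emph{gap} of an invertible subsheaf $L\subset E$ is $D=2L-c_1(E)$. We call $E$ \emph{special} if it has a pseudoeffective gap, and \emph{ordinary} otherwise.
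\end{definition}

Saturating $L$ adds an effective divisor to the gap. If $L$ is saturated, there is an exact sequence
\begin{equation}\label{eq ext}
0\to L\to E\to I_Z\otimes L(-D)\to0,
\end{equation}
where $Z$ is a subscheme of length $n(D)$. So $E\otimes L^{-1}$ has first Chern class $-D$ and a section with isolated zeros.

\begin{definition}
A pseudoeffective class $D$ is \emph{admissible} if $-D$ is good and $D\cdot e\geq-1$ for every $(-1)$-curve $e$.
\end{definition}

If $D$ is admissible, then both $M+\frac12D$ and $M-\frac12D$ are ample.

\begin{proposition}\label{reduce}
Let $E$ be positive, with a saturated subsheaf of pseudoeffective gap $D_0$. Then $E\in[-D]$ for an admissible class $D$ with $\deg D\leq\deg D_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{perturb}(2), the bundle $E$ is equivalent to a positive Serre operator of type $(-D,Z)$ with $D=D_0$. Suppose that $D\cdot e\leq-2$ for a $(-1)$-curve $e$. We may assume that $Z\cap e=\emptyset$. The section $s$ then gives an exact sequence
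$$0\to\cO_e(-1)\to V(e)|_e\to\cO_e(-D\cdot e-1)\to0.$$
The quotient has a section with simple zeros, and this section lifts because $H^1(\cO_e(-1))=0$. By Lemma \ref{mutation} we can replace $D$ by $D-2e$. This class is again pseudoeffective, by the Zariski decomposition, and has smaller degree. After finitely many steps we reach $D=P+\sum e_i$, with all coefficients equal to one.

The operator is still positive, so $M-\frac12D-E_Z$ and $M-\frac12D$ are ample. It remains to show that
$$M+\tfrac12D=\big(M-\tfrac12D\big)+P+\textstyle\sum e_i$$
is ample. This class is positive on every irreducible curve other than the $e_i$. Since $c_1(E)\equiv D\pmod2$, the bundle $E|_{e_i}$ has odd degree. Its summand of smaller degree gives a section over $e_i$ on which $y$ has degree at most $-\frac12$. As $N$ is ample on $\PP(E)$, we get $M\cdot e_i>\frac12$, which says that $(M+\frac12D)\cdot e_i>0$.
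\end{proof}

\begin{proposition}\label{flip}
If $D$ and $D'$ are admissible, then $D$ and $D'$ are good and
$$[-D]=[D]=[D']=[-D'].$$
In particular, all positive special bundles are equivalent.
\end{proposition}

\begin{proof}
Assume that $D^2\leq D'^2$, and consider the integral classes
$$u=\tfrac12(D'+D),\qquad v=\tfrac12(D'-D).$$
The class $u$ is pseudoeffective and has degree at least $-1$ on all $(-1)$-curves. So its Zariski decomposition is $u=u_0+\sum e_i$. The equality $u\cdot e_i=-1$ forces $D\cdot e_i=D'\cdot e_i=-1$. Hence $v\cdot e_i=0$, and
$$v\cdot u_0=v\cdot u=\tfrac14(D'^2-D^2)\geq0.$$

Let $C$ be the union of the $e_i$ and a general member of $|u_0|$. It is smooth, possibly empty. The components of the general member are numerically equivalent, so $v=-D+C$ has nonnegative degree on every component of $C$. Since $-D+2C=D'$, Corollary \ref{move} shows that $D'$ is good and $[-D]=[D']$. Applying the same argument to the pairs $(D,D)$ and $(D',D')$ completes the proof.
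\end{proof}

\section{The components of the moduli stack}

We fix a lift $c_1$ of $w$, and let $\mathcal M$ be the stack of positive holomorphic bundles with the invariants $c_1$ and $\Delta$. By Lemma \ref{ample}, it is open in the stack of torsion-free sheaves. The equivalence class of a bundle is locally constant in families, so it is constant on each irreducible component of $\mathcal M$.

\subsection{Ordinary bundles}
If $S=\PP^2$, let $F$ be the class of a line; otherwise let $F$ be the fibre class of a conic bundle $S\to\PP^1$. A torsion-free sheaf $E$ is \emph{prioritary} if $\Ext^2(E,E(-F))=0$.

\begin{theorem}[{Hirschowitz--Laszlo \cite{HL93} for $\PP^2$, Walter \cite{Wal98} otherwise}]\label{prior}
The stack of prioritary sheaves with given rank $r\geq2$ and given Chern classes is empty or irreducible.
\end{theorem}

\begin{lemma}\label{ordinary}
An ordinary bundle is prioritary and has $\Delta\leq-2$. All positive ordinary bundles are equivalent.
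\end{lemma}

\begin{proof}
Let $E$ be ordinary, and suppose that $\varphi\colon E\to E(G)$ is nonzero and has zero trace and determinant. Its kernel $L$ is a saturated line bundle, and $\varphi$ induces a nonzero map $E/L\to L(G)$. So $D+G$ is effective, where $D$ is the gap of $L$. This is impossible if $-G$ is effective.

Riemann--Roch gives $h^0(-K-F)\geq K^2-2>0$. For $G=K+F$ and for $G=K$, neither $G$ nor $2G$ is effective, so the trace and determinant vanish automatically. By Serre duality,
$$\Ext^2(E,E(-F))=\Ext^2(E,E)=0.$$
Taking $G=0$, we see that the quadratic form $\det$ has no nontrivial zero on the space of traceless endomorphisms. This space therefore has dimension at most one, and $4+\Delta=\chi(E,E)\leq2$. The last claim follows from Theorem \ref{prior}, since an open substack of an irreducible stack is irreducible.
\end{proof}

\subsection{Descent}

\begin{lemma}\label{lattice}
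Let $P\neq0$ be a nef divisor that is orthogonal to $k$ disjoint $(-1)$-curves and satisfies
\begin{equation}\label{eq large}
P^2\geq2\deg P+3k-2.
\end{equation}
Then $P=C+C'$ for nonzero nef divisors $C$ and $C'$ with $(C'-C)^2\geq k-5$.
\end{lemma}

\begin{proof}
By \eqref{eq large} we have $P^2>0$. If $S=\PP^1\times\PP^1$, then $k=0$, and we take for $C$ a ruling. We have $\deg P\geq2P\cdot C$, so $(P-2C)^2\geq-2$.

Otherwise $S$ is a blow-up of $\PP^2$ in $l\leq6$ points. After Cremona transformations we can write
$$P=dH-\textstyle\sum m_iE_i,\qquad m_1\geq\dots\geq m_6\geq0,\qquad d\geq m_1+m_2+m_3,$$
where $m_i=0$ for $i>l$. Then $P$ is a nonnegative integral combination of the nef classes
\begin{equation}\label{eq gens}
H,\quad H-E_1,\quad 2H-E_1-E_2,\quad 3H-E_1-\dots-E_j\quad(j\geq3),
\end{equation}
in which only those $E_i$ with $m_i>0$ occur. If $m_1=0$, then \eqref{eq large} gives $d\geq6$, and $C=H$ works because $k\leq6$. Assume that $m_1>0$, and put $C=H-E_1$ and $f=P\cdot C=d-m_1$. Note that $P\neq C$, since $P^2>0$.

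\textbf{Case 1}: $m_6=0$. Some class of \eqref{eq gens} other than $H$ occurs in $P$, with $j\leq5$. Subtracting $C$ from any such class leaves a nef class, so $P-C$ is nef. Moreover,
$$\deg P-2f=d+m_1-(m_2+\dots+m_5)\geq2m_1-m_4-m_5\geq0.$$
Thus $(P-2C)^2=P^2-4f\geq3k-2$ by \eqref{eq large}.

\textbf{Case 2}: $m_6>0$. Now $P+K$ is a nonnegative combination of the classes \eqref{eq gens}, so $P$ is ample and $k=0$. We have $P+K\neq0$ by \eqref{eq large}. The class $e=-K-C=2H-E_2-\dots-E_6$ is a $(-1)$-curve on which all the classes \eqref{eq gens} are positive. Hence $P-C=(P+K)+e$ is nef.

From $f\geq m_2+m_3$ we get $2fm_1\geq m_2^2+3m_3^2$ and $m_3\leq f/2$. Therefore
$$(P-2C)^2=f^2+2fm_1-4f-\sum_{i\geq2}m_i^2\geq f^2-4f-m_3^2\geq\tfrac34f^2-4f>-6.$$
The left side is an integer, so it is at least $-5$.
\end{proof}

\begin{theorem}\label{fixed}
All bundles in $\mathcal M$ are equivalent.
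\end{theorem}

\begin{proof}
By Proposition \ref{flip} and Lemma \ref{ordinary}, we may assume that $\mathcal M$ contains a special bundle and an ordinary bundle $E_0$. It suffices to find one ordinary bundle that is equivalent to a special one. Suppose that there is none.

We use two remarks about the sequence \eqref{eq ext}.
\begin{enumerate}
\item[(a)] If $\deg D\geq0$, then $H^2(\cO(D))=0$. The local-to-global sequence for $\Ext$ then gives a locally free extension \eqref{eq ext} for every reduced $Z$.
\item[(b)] If $D'$ is any gap of a bundle \eqref{eq ext}, then $D-D'$ or $-D-D'$ is effective. Indeed, the corresponding subsheaf maps nontrivially either to $L$ or to the quotient.
\end{enumerate}

Choose an admissible class $D$ of minimal degree, and put $n=n(D)$. By Proposition \ref{reduce}, every pseudoeffective gap of a saturated subsheaf of a bundle in $\mathcal M$ has degree at least $\deg D$.

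\textbf{Step 1}: we have $n\leq\chi(\cO(-D))$.

By (a), there is a bundle $E$ as in \eqref{eq ext} with $Z$ good. It lies in $\mathcal M$ by Proposition \ref{unique}. Let $\mathcal Y$ be an irreducible component of $\mathcal M$ through $E$. By our supposition, all its members are special.

There are countably many line bundles on $S$, and the existence of a nonzero map from a given one is a closed condition. So a pseudoeffective gap $D'$ of a saturated subsheaf of a very general member of $\mathcal Y$ is also a gap of $E$. As $\deg D'\geq\deg D$, remark (b) gives $D'=D$. Thus the extensions \eqref{eq ext} with gap $D$ are dense in $\mathcal Y$.

For every subscheme $Z$ of length $n$ we have $\Ext^2(I_Z,\cO(D))=0$, since $K-D$ is not effective. The stack of these extensions therefore has dimension
$$2n-2-\chi(I_Z,\cO(D))=3n-2-\chi(\cO(D)),$$
and its map to the stack of sheaves is representable. On the other hand, deformation theory gives
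$$\dim\mathcal Y\geq-\chi(E,E)=4n-2-\chi(\cO(D))-\chi(\cO(-D)).$$
Comparing the two numbers proves the claim.

\textbf{Step 2}: we construct a class of smaller degree.

Write $D=P+e_1+\dots+e_k$. Suppose first that $D=0$. Then a twist $E_0'$ of $E_0$ has $c_1=0$ and $c_2=n\leq1$, so $\chi(E_0')\geq1$. Hence $E_0'$ or $E_0'(K)$ has a section, which is impossible for an ordinary bundle. So $D\neq0$.

Lemma \ref{ordinary} and Step 1 give
$$D^2+2\leq4n\leq4+2D^2-2\deg D.$$
Since $D^2=P^2-k$ and $\deg D=\deg P+k$, this implies \eqref{eq large}. In particular $P\neq0$, as otherwise $k=0$ and $D=0$. Let $P=C+C'$ be as in Lemma \ref{lattice}, ordered so that $\deg C\leq\deg C'$. Both summands are orthogonal to the $e_i$. Put
$$D_1=D-2C=C'-C+\textstyle\sum e_i.$$
Then $0\leq\deg D_1<\deg D$. We have $4n(D_1)=D_1^2-\Delta\geq-3$, so the integer $n(D_1)$ is nonnegative. Also $n(D_1)=n-C\cdot C'\leq n$.

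\textbf{Step 3}: the class $-D_1$ is good, and $[-D_1]=[-D]$.

Let $Z_1$ consist of $n(D_1)$ points of a good set for $-D$. Then
$$M-\tfrac12D_1-E_{Z_1}=\big(M-\tfrac12D-E_{Z_1}\big)+C$$
is ample. The class
$$M+\tfrac12D_1=\big(M-\tfrac12D\big)+C'+\textstyle\sum e_i$$
is positive on irreducible curves other than the $e_i$, and on $e_i$ it agrees with the ample class $M+\frac12D$. So $-D_1$ is good.

Let $\Gamma$ be the union of the $e_i$ and a general member of $|C'|$. Then $\Gamma$ is smooth, $-D_1+\Gamma=C$ is nef, and $-D_1+2\Gamma=D$. Corollary \ref{move} and Proposition \ref{flip} give $[-D_1]=[D]=[-D]$.

Finally, by (a), the class $[-D_1]$ contains a holomorphic extension $E_1$ with gap $D_1$. By (b), every gap of $E_1$ has degree at most $\deg D_1<\deg D$. So $E_1$ is ordinary. It is equivalent to the special bundle $E$, which is a contradiction.
\end{proof}

\section{Varying the surface}\label{sec vary}

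\begin{lemma}\label{extend}
Let $(S_t)_{t\in T}$ be a smooth projective family of rational surfaces over a smooth irreducible variety, such that the line bundles on the fibres extend to the total space. Let $E$ be a positive bundle on $S_0$. Then, for all $t$ in a dense Zariski open subset of $T$, there is a positive bundle $E_t$ on $S_t$ and a symplectomorphism $\PP(E_t)\to\PP(E)$, for K\"ahler forms in the class $N$, that induces the natural identification of cohomology rings.
\end{lemma}

\begin{proof}
It suffices to extend $E$ after a smooth base change $T'\to T$, with $T'$ irreducible. Indeed, $N$ is then ample over a connected Zariski open subset of $T'$, whose image in $T$ is open. Over this subset the symplectic type is constant, by the openness of taming and Moser's theorem.

If $\Ext^2(E,E)=0$, the relative stack of bundles is smooth over $T$ at $E$, and we are done. Otherwise there is a nonzero map $E\to E(K)$, and its trace and determinant vanish. As in Lemma \ref{ordinary}, we get a sequence \eqref{eq ext} with $D+K$ effective. Since $2K$ is not effective, neither is $K-D$. Thus $\Ext^2(I_Z,\cO(D))=0$. By cohomology and base change, the extension class extends over a neighbourhood of $Z$ in the relative Hilbert scheme of points, which is smooth over $T$.
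\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be the ring isomorphism. Rational surfaces have trivial Brauer group, so $X=\PP(E)$ and $X'=\PP(E')$ for bundles on surfaces $S$ and $S'$. A rational surface with $K^2\geq3$ belongs to a family as in Lemma \ref{extend} whose general member is del Pezzo: deform a Hirzebruch surface to $\FF_0$ or $\FF_1$, and move the blown-up points. We may therefore assume that $S$ and $S'$ are del Pezzo surfaces.

After rescaling both forms, write $[\omega]=N=y+M$. The class $M$ is ample, since $2M\cdot C=N^2\cdot\pi^{-1}(C)>0$ for every curve $C$.

\textbf{Case 1}: $\varphi$ maps $H^2(S)$ onto $H^2(S')$.

Then $\varphi$ preserves the fibre class up to sign. Both $N^3$ and the area of a fibre are positive, so the sign is $+$, and $\varphi$ restricts to an isometry $H^2(S)\to H^2(S')$. The class $y$ is the only class of degree one on the fibres whose square comes from $S$. Hence $\varphi$ preserves $y$, $M$ and $\Delta$. It also preserves $w$, because $y+\frac12B$ is integral exactly when $B\equiv w\pmod 2$.

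Every isometry between the lattices $H^2$ of del Pezzo surfaces is induced by a diffeomorphism \cite{Wall64}, and cohomologous symplectic forms on a closed four-manifold with $b^+=1$ have the same canonical class (see \cite{LL01}, \cite{Sal13}). So $\varphi(K_S)=K_{S'}$.

If $S=\PP^1\times\PP^1$, the isometry is induced by an isomorphism of surfaces. Otherwise it takes the exceptional curves of a blow-down $S\to\PP^2$ to those of a blow-down $S'\to\PP^2$. Both surfaces then belong to the family of blow-ups of $\PP^2$ in ordered points in general position, and $\varphi$ is the natural identification. The two open sets given by Lemma \ref{extend} intersect. So in either case we may assume that $S=S'$, and Theorem \ref{fixed} applies.

\textbf{Case 2}: $\varphi$ does not map $H^2(S)$ onto $H^2(S')$.

The cubic form of $X$ is
$$(\lambda y+a)^3=\lambda\big(3a^2+\tfrac14\Delta\lambda^2\big),\qquad a\in H^2(S).$$
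It vanishes on a hyperplane other than $\lambda=0$, so the quadratic factor has rank at most two. Thus either $S=\PP^2$, or $b_2(S)=2$ and $\Delta=0$. The same holds for $X'$.

Let $S=\PP^2$. The hyperplane class of $S'$ corresponds to a class $h=b(y+\frac k2H)$ with $b\neq0$ an integer. From $h^3=0$ we get $\Delta=-3k^2$, so $k$ is an integer congruent to $c_1(E)$ modulo $2$. The class $h^2$ is primitive, being a fibre class, and
$$h^2\cdot H=b^2k,\qquad h^2\cdot\xi=b^2k\cdot\tfrac12(c_1(E)-k).$$
Hence $\Delta=-3$, and likewise for $X'$. These are the invariants of the flag manifold $\PP(T_{\PP^2})$. The condition $N^3>0$ says that $M-\frac12H$ is ample, so $N$ is ample on the flag manifold. By Case 1 we may replace both $X$ and $X'$ by it. Its ample cone is a component of the complement of the zero set of the cubic form, so $\varphi$ preserves this cone. Using the other projection to $\PP^2$, we are again in Case 1.

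Let $b_2(S)=2$ and $\Delta=0$. Then $c_1(E)^2\equiv0\pmod4$, so $w$ is zero or the class of a fibre $F$ of a ruling of $S$. If $w=0$, then $N$ is ample on $\PP(\cO\oplus\cO)$. If $w=F$, the other extremal curve $C$ of $S$ is rational with $F\cdot C=1$, and $M\cdot C>\frac12$ as in Proposition \ref{reduce}. Then $N$ is ample on $\PP(\cO\oplus\cO(F))$. By Case 1 we may assume that $X$ and $X'$ are products of copies of $\PP^1$, $\FF_1$ and $\FF_1\times_{\PP^1}\FF_1$.

We finish as in \cite{PT}. Up to sign there are three primitive classes of square zero, and they form a rational basis. For each factor of the product, they are the fibre class $f$ of its map to $\PP^1$ and the relative anticanonical classes of its copies of $\FF_1$. Two of these classes are congruent modulo $2$ exactly when they belong to the same factor. An ample class has positive coordinates in this basis, and within each factor the coordinate of $f$ is strictly the largest. So $\varphi$ matches the two bases, their partitions into factors, and the classes $f$. It is therefore induced by a biholomorphism, and Moser's theorem completes the proof.
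\end{proof}

\section{Applications}\label{sec app}

\subsection{Toric sphere bundles}
A toric surface whose polygon has $m$ edges has $K^2=12-m$. Theorem \ref{main} therefore answers the question of Pabiniak and Tolman for the following toric family.

\begin{corollary}
Symplectic cohomological rigidity holds for the symplectic toric manifolds $\PP(\cO\oplus L)$ over toric surfaces whose polygons have at most nine edges. The two manifolds being compared may have different base surfaces.
\end{corollary}

\subsection{Bundles of higher rank}

\begin{proof}[Proof of Theorem \ref{gg}]
Put $B=c_1(E)$, $\Delta=B^2-4c_2(E)$ and $M=R+\frac12B$. By Bertini's theorem, $r-2$ general sections of $E$ are everywhere independent. The quotient $Q$ by these sections is globally generated of rank two, and its general section has a reduced finite zero set $Z$. The class $\xi+R=y+M$ is ample on $\PP(Q)$. So $B$ and $Z$ are good. The same holds for $E'$ and a set $Z'$.

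Let $(V,A,s)$ be any Serre operator of type $(B,Z'')$ with $Z''$ good. Consider the operators on $\cO^{r-2}\oplus V$ that are trivial on $\cO^{r-2}$ and induce $A$ on the quotient. Both $E$ and $E'$ are of this form. For each such operator, the constant sections cut out a chain of pseudoholomorphic divisors
$$\PP(V)\subset\PP(\cO\oplus V)\subset\dots\subset\PP(\cO^{r-2}\oplus V),$$
each in the class $\xi$ of the next. On every member, $\epsilon\xi+R$ contains a taming form for small $\epsilon>0$. On the first member, so does $\xi+R$, by Proposition \ref{unique}. Applying Lemma \ref{inflation} repeatedly, we find a taming form in the class $\xi+R$ on the last member.

For fixed $A$ these operators form an affine space, so we may replace each of them by the direct sum of $A$ and the trivial operator. The isomorphisms, segments and small perturbations in the proof of Proposition \ref{unique} extend to these direct sums. Hence the symplectic type depends neither on $A$ nor on $Z''$.
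\end{proof}

The hypothesis $K^2\geq3$ enters the proof of Theorem \ref{main} through the existence of smooth curves in nef classes, and through Lemmas \ref{ordinary} and \ref{lattice}. We do not know how to remove it, but we expect the following.

\begin{conjecture}
Theorem \ref{main} holds for $\PP^1$-bundles over all smooth rational surfaces.
\end{conjecture}

\begin{thebibliography}{McD11}

\bibitem[CHJ]{CHJ} S. Choi, T. Hwang, H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, arXiv:2202.10920.

\bibitem[CP]{CP} S. Choi, S. Park, \emph{Projective bundles over toric surfaces}, arXiv:1209.5225.

\bibitem[Dol12]{Dol12} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[Fan]{Fan} A. Fanoe, \emph{Toric structures on symplectic bundles of projective spaces}, arXiv:1202.3422.

\bibitem[FGIL]{FGIL} X. Fu, T. Gong, S. O. Ivanov, Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

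\bibitem[HL93]{HL93} A. Hirschowitz, Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. 297 (1993), 85--102.

\bibitem[LL01]{LL01} T.-J. Li, A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001), 331--370.

\bibitem[LM96]{LM96} F. Lalonde, D. McDuff, \emph{The classification of ruled symplectic 4-manifolds}, Math. Res. Lett. 3 (1996), 769--778.

\bibitem[McD87]{McD87} D. McDuff, \emph{Examples of symplectic structures}, Invent. Math. 89 (1987), 13--36.

\bibitem[McD00]{McD00} D. McDuff, \emph{Symplectomorphism groups and almost complex structures}, arXiv:math/0010274.

\bibitem[McD11]{McD11} D. McDuff, \emph{The topology of toric symplectic manifolds}, Geom. Topol. 15 (2011), 145--190.

\bibitem[MS08]{MS08} M. Masuda, D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, Contemp. Math. 460 (2008), 273--286.

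\bibitem[PT]{PT} M. Pabiniak, S. Tolman, \emph{Symplectic cohomological rigidity via toric degenerations}, arXiv:2002.12434.

\bibitem[Sal13]{Sal13} D. Salamon, \emph{Uniqueness of symplectic structures}, Acta Math. Vietnam. 38 (2013), 123--144.

\bibitem[Str83]{Str83} S. A. Str{\o}mme, \emph{Deforming vector bundles on the projective plane}, Math. Ann. 263 (1983), 385--397.

\bibitem[Thu76]{Thu76} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem[Wall64]{Wall64} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. 39 (1964), 131--140.

\bibitem[Wal98]{Wal98} C. Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, in: Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998, 201--211.

\end{thebibliography}

\end{document}
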